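\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\DeclareMathOperator{\LAS}{LAS}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\SE}{SE}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Long subsequences and rare regions of permutations avoiding a general pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three conjectures of Madras and Y{\i}ld{\i}r{\i}m on a uniformly random permutation of size $n$ that avoids a pattern $\tau$. We prove their conjecture on alternating subsequences in full: for every $\tau$ of length at least $3$, the longest one has length of order $n$, except with exponentially small probability. We show that the same statement holds for increasing subsequences exactly when $\tau$ is skew decomposable. This proves their conjecture on monotone subsequences for every decomposable pattern.

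For a large family of patterns that begin with their maximum, including $4231$, we show that the probability of finding a point at a given place above the diagonal has an exponential rate, and that this rate is convex. The conjectured concavity of the boundary of the rare region follows for all but a proportion $O(k^{-2})$ of the patterns of length $k$ that begin with $k$.
\end{abstract}

\section{Introduction}

Write $S_n$ for the set of permutations $\sigma=\sigma_1\cdots\sigma_n$ of $[n]=\{1,\dots,n\}$, and $S_n(\tau)$ for those that avoid the pattern $\tau$. For a set $T$ of patterns, $S_n(T)$ consists of the permutations that avoid each member of $T$. Probability and expectation for the uniform distribution on $S_n(\tau)$ are written $\bP_n^\tau$ and $\E_n^\tau$. By results of Arratia \cite{A} and of Marcus and Tardos \cite{MT},
\begin{equation}\label{eq.L}
L(\tau):=\lim_{n\to\infty}|S_n(\tau)|^{1/n}=\sup_{n\ge1}|S_n(\tau)|^{1/n}<\infty .
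\end{equation}
The value of $L(\tau)$ is unknown for most patterns, and our proofs do not need it.

Sections \ref{int.mono}--\ref{int.rare} describe the three conjectures from \cite{MY}, the earlier work on each, and what we can and cannot prove. Section \ref{int.not} fixes notation. The precise statements and their proofs are in Section \ref{sec.res}, whose three parts can be read independently.

\subsection{Longest monotone subsequences}\label{int.mono}

Let $\LIS_n$ and $\LDS_n$ be the lengths of the longest increasing and decreasing subsequences. Deutsch, Hildebrand and Wilf \cite{DHW} found their limit laws on $S_n(\tau)$ for $\tau\in S_3$. Madras and Y{\i}ld{\i}r{\i}m \cite[Corollary 13]{MY} proved that
\begin{equation}\label{eq.lis}
\liminf_{n\to\infty}\E_n^\tau(\LIS_n)/n\ \ge\ 1/L(\tau)
\end{equation}
when $\tau$ begins with its maximum. They conjectured that for every $\tau$ at least one of $\LIS_n$ and $\LDS_n$ has mean of order $n$.

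We prove (\ref{eq.lis}) for every skew decomposable $\tau$, with an exponential bound on the lower tail. We also show that no other pattern has such a bound (Theorem \ref{thm.lis}). By symmetry, the conjecture holds for all sum or skew decomposable patterns. We do not settle it for the other patterns. Its analogue for the pair $\{2413,3142\}$ is false \cite{Bas}.

\subsection{Longest alternating subsequences}\label{int.alt}

Let $\LAS_n(\sigma)$ be the greatest length of a subsequence $\sigma_{i_1}>\sigma_{i_2}<\sigma_{i_3}>\cdots$. Its mean is asymptotic to $2n/3$ on $S_n$ \cite{S}, and to $n/2$ on $S_n(\tau)$ for $\tau\in S_3$ \cite{FMW}. Pinsky found the large deviations for $\tau\in S_3$ \cite{P1}, and the mean and variance for separable permutations \cite{P2}.

Madras and Y{\i}ld{\i}r{\i}m conjectured that $\E_n^\tau(\LAS_n)$ is of order $n$ for every $\tau$ of length $k\ge3$. They proved this when $\tau_1=k$ and $\tau_2\ne k-1$, and when no two adjacent entries of $\tau$ differ by $1$ \cite[Theorem 16]{MY}. Their hypotheses guarantee that a descent can be inserted at many places without creating $\tau$.

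We prove the whole conjecture (Theorem \ref{thm.las}), by a method that involves no insertion. For any set $T$ of patterns, we determine exactly the growth rate of the members of $S_n(T)$ with $\LAS_n=o(n)$. It is an integer that can be read off from $T$ (Theorem \ref{thm.K}). For a single pattern $\tau$ of length at least $3$, this integer is strictly less than $L(\tau)$.

\subsection{Rare regions}\label{int.rare}

As in \cite{MY}, a point $(x,y)\in[0,1]^2$ is \emph{rare} if $\limsup_n\bP_n^\tau(\sigma_{I_n}=J_n)^{1/n}<1$ whenever $(I_n/n,J_n/n)\to(x,y)$. Otherwise it is \emph{good}. Put
\[ r^\uparrow(x)=\sup\{y:(x,y)\text{ is good}\}. \]
Atapour and Madras \cite{AtM} showed that the points near $(0,1)$ are rare exactly when $\tau$ begins with its maximum. For such $\tau$ we shall use the following facts.

\begin{theorem}[{\cite[Theorems 17 and 18]{MY}}]\label{thm.MY}
Let $\tau\in S_k$ with $\tau_1=k$. Then $r^\uparrow$ is strictly increasing, $r^\uparrow(0)=0$, $r^\uparrow(1)=1$ and $r^\uparrow(x)\ge x$. Every point $(x,r^\uparrow(x))$ is good.
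\end{theorem}

The third conjecture in \cite{MY} is that $r^\uparrow$ is concave. The limit of $\bP_n^\tau(\sigma_{I_n}=J_n)^{1/n}$ has been computed for patterns of length $3$ \cite{AtM,MiP}, and for monotone patterns and some of their relatives \cite{MP}. For length $3$ there is also a large deviation principle for permutons \cite{BDF}. In all these cases $r^\uparrow$ is the identity.

We prove that this limit exists and is log-concave above the diagonal for all patterns $1\ominus\gamma$ and $1\ominus\gamma\ominus1$ of length at least $3$ with $\gamma$ skew indecomposable (Theorem \ref{thm.rare}). Concavity of $r^\uparrow$ follows. Together with \cite{MP}, this covers all patterns of length $k\le4$ with $\tau_1=k$, and all but a proportion $O(k^{-2})$ of them in general. The conjecture remains open for the rest. We also do not decide whether $r^\uparrow$ is the identity for $4231$, a question raised in \cite{MY}; see \cite{BFW} for the related conjecture on the limit shape.

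\subsection{Notation and terminology}\label{int.not}

We identify $\sigma$ with its set of points $(i,\sigma_i)$. A finite set of points with distinct coordinates \emph{contains} $\tau$ if some subset is in the same relative order as $\tau$. Otherwise it \emph{avoids} $\tau$. The members of $S_n(T)$ with a property $\mathcal P$ form the set $S_n(T;\mathcal P)$. For integers $0\le x,y\le n$, let
\[ \NW_\sigma(x,y)=\{(i,\sigma_i): i\le x,\ \sigma_i>y\},\qquad
   \SE_\sigma(x,y)=\{(i,\sigma_i): i>x,\ \sigma_i\le y\}. \]
We omit the subscript when $\sigma$ is clear.

The direct sum $\alpha\oplus\beta$ places $\beta$ to the northeast of $\alpha$, and the skew sum $\alpha\ominus\beta$ places it to the southeast. A permutation is \emph{sum decomposable} if it is a direct sum of two nonempty permutations, and \emph{skew decomposable} if it is a skew sum of two. It cannot be both. If $\tau$ is sum indecomposable, then a direct sum of $\tau$-avoiding permutations avoids $\tau$. The same holds with ``skew'' throughout.

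\section{Results and proofs}\label{sec.res}

\subsection{Longest monotone subsequences for decomposable patterns}

\begin{theorem}\label{thm.lis}
Let $\tau$ be a pattern of length at least $2$.
\begin{itemize}
\item[(a)] If $\tau$ is skew decomposable and $0<\delta<1/L(\tau)$, then
\[\limsup_{n\to\infty}\bP_n^\tau(\LIS_n<\delta n)^{1/n}<1.\]
\item[(b)] If $\tau$ is skew indecomposable, then $\bP_n^\tau(\LIS_n<\delta n)^{1/n}\to1$ for every $\delta>0$.
\end{itemize}
\end{theorem}

For (a) we insert points and count preimages, as in \cite{AtM,MY}. The staircase of left-to-right maxima used there is replaced by the boundary of a Ferrers shape, of the kind used by Babson and West \cite{BW}.

\begin{proof}[Proof of Theorem \ref{thm.lis}]
(a) Write $\tau=\alpha\ominus\beta$ with both parts nonempty. For $\sigma\in S_n(\tau)$ and $0\le x\le n$, let $f(x)=f_\sigma(x)$ be the least $y\ge0$ such that $\NW(x,y)$ avoids $\alpha$. The function $f$ is nondecreasing.

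We claim that $\SE(x,f(x))$ avoids $\beta$. If $f(x)=0$, this set is empty. Otherwise $\NW(x,f(x)-1)$ contains $\alpha$, so $\SE(x,f(x)-1)$ avoids $\beta$. By minimality, the point of height $f(x)$ lies in $\NW(x,f(x)-1)$. Hence $\SE(x,f(x))=\SE(x,f(x)-1)$, which proves the claim.

Given integers $0\le x_1\le\dots\le x_r\le n$, add to $\sigma$ the points
\[ \Big(x_j+\frac j{r+1},\ f(x_j)+\frac j{r+1}\Big),\qquad j\in[r], \]
and let $\pi\in S_{n+r}$ be the resulting permutation. The new points are increasing. So the points northwest of the $j$th one are those of $\NW_\sigma(x_j,f(x_j))$, which avoid $\alpha$. Likewise the points southeast of it avoid $\beta$. A new point can therefore belong to neither part of an occurrence of $\alpha\ominus\beta$, and $\pi$ avoids $\tau$.

Call a point $(i,\pi_i)$ \emph{special} if $\pi_i>f_\pi(i-1)$ and the values $f_\pi(i-1)+1,\dots,\pi_i$ appear in $\pi$ from left to right. The special points form an increasing subsequence. Indeed, suppose that the points at positions $i<i'$ are special and $\pi_i>\pi_{i'}$. Then $f_\pi(i-1)\le f_\pi(i'-1)<\pi_{i'}<\pi_i$, so $\pi_{i'}$ appears to the left of $\pi_i$, a contradiction.

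Every new point is special. Let $(i,\pi_i)$ be the $j$th one. The points northwest of it avoid $\alpha$, so $f_\pi(i-1)<\pi_i$. Let $h$ be the height in $\pi$ of the old point of height $f(x_j)$, with $h=0$ if $f(x_j)=0$. Then $f_\pi(i-1)\ge h$, because for $h>0$ the set $\NW_\pi(i-1,h-1)$ includes $\NW_\sigma(x_j,f(x_j)-1)$. The values $h+1,\dots,\pi_i$ all belong to new points, so they appear from left to right.

If $\LIS_n(\sigma)<\delta n$, then $\pi$ has at most $\lfloor\delta n\rfloor+r$ special points. We recover $\sigma$ and $x_1,\dots,x_r$ from $\pi$ once we know which of them are new. By (\ref{eq.L}),
\[ |S_n(\tau;\LIS_n<\delta n)|\ \le\ L(\tau)^{n+r}\binom{\lfloor\delta n\rfloor+r}{r}\Big/\binom{n+r}{r}
\ \le\ L(\tau)^{n+r}\Big(\delta+\frac rn\Big)^r. \]
Take $r=\lfloor\eta n\rfloor$, where $\eta>0$ satisfies $L(\tau)(\delta+\eta)<1$. This proves (a).

(b) Fix $m$. Take a skew sum of $\lfloor n/m\rfloor$ members of $S_m(\tau)$ and one shorter $\tau$-avoiding permutation, of total size $n$. It avoids $\tau$ and has $\LIS_n\le m$. Hence
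\[\liminf_{n\to\infty}|S_n(\tau;\LIS_n<\delta n)|^{1/n}\ge|S_m(\tau)|^{1/m},\]
and we let $m\to\infty$.
\end{proof}

Reversal exchanges the two kinds of decomposability, and it exchanges $\LIS_n$ with $\LDS_n$. This gives the following consequence.

\begin{corollary}
Inequality (\ref{eq.lis}) holds for every skew decomposable $\tau$. It holds with $\LDS_n$ in place of $\LIS_n$ for every sum decomposable $\tau$.
\end{corollary}

\subsection{Longest alternating subsequences for all patterns}

For $e\in\{+,-\}^j$, let $W(e)$ be the set of permutations that can be cut into $j$ consecutive, possibly empty, blocks, where block $i$ is increasing if $e_i=+$ and decreasing otherwise. These are the $W$-classes of Atkinson, Murphy and Ru\v{s}kuc \cite{AMR}. A word $w\in[j]^n$ \emph{encodes} the member of $W(e)$ in which the value $v$ is placed in block $w_v$. A subsequence of $w$ encodes the pattern formed by the corresponding points.

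Let $T$ be a nonempty set of patterns such that $S_n(T)\neq\emptyset$ for all $n$. Define $K(T)$ to be the largest $j$ such that, for some $e\in\{+,-\}^j$, all members of $W(e)$ avoid $T$. It is finite, because $W(e)$ includes every permutation of length at most $j$. It is at least $1$, because long permutations have long monotone subsequences.

\begin{theorem}\label{thm.K}
For every such $T$,
\[ \lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}|S_n(T;\LAS_n\le\epsilon n)|^{1/n}=K(T). \]
The same holds with $\liminf$ in place of $\limsup$.
\end{theorem}

\begin{theorem}\label{thm.las}
Let $\tau$ be any pattern of length at least $3$. Then $K(\{\tau\})<L(\tau)$. Consequently there is a $c>0$ such that
\[\bP_n^\tau(\LAS_n\le cn)\le e^{-cn}\]
for all large $n$. In particular, $\liminf_n\E_n^\tau(\LAS_n)/n>0$.
\end{theorem}

\begin{example}
The classes $S_n(132,231)$ and $S_n(132,312)$ both have $2^{n-1}$ members. The first is $W(-,+)$ and has $K=2$, while the second has $K=1$. This accounts for the fact that $\LAS_n$ is bounded on the first and of order $n$ on the second \cite[Theorem 7]{MY}.
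\end{example}

A permutation with small $\LAS_n$ consists of a few long monotone blocks. We shall see that most bands of consecutive values meet boundedly many of these blocks, and that only $K(T)$ of them can be freely interleaved at a time. The first fact comes from the following theorem, which is deduced in \cite{MT} by an argument of Klazar \cite{Kl}. We identify a $0$-$1$ matrix with the set of positions of its ones. It avoids $\tau$ if no ones in distinct rows and columns form $\tau$.

\begin{theorem}[\cite{MT}]\label{thm.MT}
For every $\tau$ there is a $B$ such that, for every $N$, at most $B^N$ of the $N\times N$ matrices with entries in $\{0,1\}$ avoid $\tau$.
\end{theorem}

Deleting ones preserves avoidance, so each of these matrices has at most $N\log_2B$ ones.

For the second fact, fix positive integers $K$ and $k$. Call a word \emph{restricted} if there is no set $A$ of $K+1$ letters such that every word in $A^k$ is a subsequence of it.

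\begin{lemma}\label{lem.words}
For every $Q$ there is a $C=C(Q,k)\ge1$ with the following property. Over an alphabet of at most $Q$ letters, there are at most $C(m+1)^CK^m$ restricted words of any given length $\ell\le m$.
\end{lemma}

\begin{proof}
Repeatedly cut off the shortest prefix that has $K+1$ distinct letters, until the remainder has at most $K$. If $k$ of the pieces cut off had the same set $A$ of letters, then every word in $A^k$ would be a subsequence. So at most $R=k2^Q$ pieces are cut off.

Record the positions of the cuts, the last letter of each piece, the set of other letters of each piece, and the set of letters of the remainder. There are at most $(m+1)^R(Q2^Q)^{R+1}$ possible records. Given the record, each letter of the word has at most $K$ possible values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.K}]
Write $K=K(T)$, and choose $e\in\{+,-\}^K$ such that $W(e)$ avoids $T$. An alternating subsequence has at most two entries in a monotone block, so $\LAS_n\le2K$ on $W(e)$. A word is determined by the permutation it encodes together with the sizes of the blocks. Hence $W(e)$ has at least $K^n/(n+1)^K$ members of size $n$. This gives the lower bound.

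For the upper bound, choose $k$ such that for every $e\in\{+,-\}^{K+1}$ the set $W(e)$ includes a member of $T$ of length at most $k$. This is possible by the maximality of $K$. Fix $\tau\in T$, take $B$ from Theorem \ref{thm.MT}, and put $b=\log_2B$. Fix integers $Q\ge3$ and $m\ge1$, and let $N=\lceil n/m\rceil$.

Let $\sigma\in S_n(T)$ have $\LAS_n(\sigma)\le n/m$. If $\sigma$ has $t$ interior local extrema, then $\LAS_n(\sigma)\ge t+1$. Cutting after each extremum gives $t+1$ monotone blocks. So we may cut $\sigma$ into $N$ monotone blocks, some possibly empty. Also cut the values into $N$ bands of $m$ consecutive integers, the last possibly shorter.

Form the $N\times N$ matrix that records which blocks meet which bands. It avoids $\tau$ because $\sigma$ does. If band $j$ meets $q_j$ blocks, then
\begin{equation}\label{eq.q}
q_1+\dots+q_N\le bN.
\end{equation}
The \emph{word of band $j$} lists the blocks that contain its values, from the lowest value to the highest. The matrix, the directions of the blocks and these $N$ words determine $\sigma$.

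The word of each band is restricted. Otherwise it would contain every word of length at most $k$ on some $K+1$ blocks. If $e$ lists the directions of these blocks, then $\sigma$ would contain every member of $W(e)$ of length at most $k$, and one of those is in $T$.

Now fix the matrix, and hence the alphabet of each band. If $q_j\le Q$, then Lemma \ref{lem.words} bounds the number of possible words of band $j$. If $q_j>Q$, that number is at most $q_j^m\le Q^{mq_j/Q}$, since $q^{1/q}$ decreases for $q\ge3$. Using (\ref{eq.q}), we obtain
\[ |S_n(T;\LAS_n\le n/m)|\ \le\ (2B)^N\big(C(m+1)^CK^m\big)^N\,Q^{mbN/Q}. \]
Therefore
\[ \limsup_{n\to\infty}|S_n(T;\LAS_n\le n/m)|^{1/n}\ \le\ K\,\big(2BC(m+1)^C\big)^{1/m}\,Q^{b/Q}. \]
The constant $C$ does not depend on $m$. Let $m\to\infty$, and then let $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.las}]
Write $K=K(\{\tau\})$. The pattern $\tau$ contains a pattern of length $3$, whose avoiders are counted by the Catalan numbers. So $L(\tau)\ge4$, and we may assume $K\ge2$. Reversal changes neither $K$ nor $L(\tau)$, so in proving $K<L(\tau)$ we may also assume that $\tau$ is sum indecomposable.

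Choose $e\in\{+,-\}^K$ such that $W(e)$ avoids $\tau$. For $n\ge2K$, consider the $K^{n-2K}$ words in $[K]^n$ whose first $K$ letters and last $K$ letters are both $K,K-1,\dots,1$. In the permutation encoded by such a word, block $i$ has minimum $K+1-i$ and maximum $n+1-i$. These two entries are the ends of the block, so the permutation determines the word. The entry $n$ precedes the entry $1$, so the permutation is sum indecomposable.

Direct sums of these permutations avoid $\tau$, and distinct sequences of summands give distinct sums. Hence, for $0<z<1/K$,
\[ \sum_{n\ge0}|S_n(\tau)|z^n\ \ge\ \sum_{j\ge0}\Big(\frac{z^{2K}}{1-Kz}\Big)^j. \]
The right side diverges for some $z<1/K$. The left side has radius of convergence $1/L(\tau)$, so $L(\tau)>K$.

By Theorem \ref{thm.K} there is now an $\epsilon>0$ with $\limsup_n|S_n(\tau;\LAS_n\le\epsilon n)|^{1/n}<L(\tau)$. Dividing by $|S_n(\tau)|$ and using (\ref{eq.L}) completes the proof.
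\end{proof}

\subsection{Rare regions and convexity of the rate}

Let $\Delta=\{(x,y):0\le x\le y\le1\}$, and let $\Delta^\circ$ be its interior.

\begin{theorem}\label{thm.rare}
Let $\tau$ have length at least $3$ and be of the form $1\ominus\gamma$ or $1\ominus\gamma\ominus1$, where $\gamma$ is skew indecomposable.
\begin{itemize}
\item[(a)] There is a convex function $\Lambda:\Delta^\circ\to[0,\infty)$ such that
\[ \lim_{n\to\infty}\frac1n\log\bP_n^\tau(\sigma_{I_n}=J_n)=-\Lambda(x,y) \]
whenever $(I_n/n,J_n/n)\to(x,y)\in\Delta^\circ$.
\item[(b)] The function $r^\uparrow$ is concave on $[0,1]$.
\end{itemize}
\end{theorem}

Note that $4231=1\ominus12\ominus1$. From now on $\tau$ is as in the theorem. Let $u_\sigma(x)=\max(\sigma_1,\dots,\sigma_x)$, with $u_\sigma(0)=0$. For $n\ge1$ and $0\le a\le b\le n$, put
\[ M(n,a,b)=|S_n(\tau;u_\sigma(a)=b)|. \]
The main step is to combine two permutations so that their distances from the diagonal add up. A direct sum does not achieve this.

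\begin{lemma}\label{lem.super}
$M(n,a,b)\,M(n',a',b')\le(n+n'+1)^2\,M(n+n',a+a',b+b')$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be counted by the two factors on the left. We construct a permutation $\pi$ counted on the right.

\medskip\noindent\emph{The case $\tau=1\ominus\gamma$.}
Insert $\sigma'$ into $\sigma$ as a block, between columns $a$ and $a+1$ and between rows $b$ and $b+1$. The result $\pi$ has $u_\pi(a+a')=b+b'$, and it determines $\sigma$ and $\sigma'$.

Suppose that an occurrence of $\tau$ uses points of both permutations. No point of $\sigma$ is northwest of the block, so the first point of the occurrence is in the block. Its points from $\sigma$ therefore lie in $\SE_\sigma(a,b)$, southeast of the whole block. Since $\gamma$ is skew indecomposable, they form all of $\gamma$. Together with the point of $\sigma$ of height $b$, they give an occurrence of $\tau$ in $\sigma$. This is impossible, so $\pi$ avoids $\tau$.

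\medskip\noindent\emph{The case $\tau=1\ominus\gamma\ominus1$.}
We cut each permutation into a staircase of cells, in the spirit of the decomposition of $1324$-avoiding permutations in \cite{BBEP}. Then we interleave the two staircases.

\smallskip\emph{Step 1: the staircase.}
The number $u(x)=u_\sigma(x)$ is the least $y$ with $\NW(x,y)=\emptyset$. Define also
\begin{align*}
v(y)&=\min\{x:\SE(x,y)=\emptyset\},\\
\bar u(x)&=\max\{y:\SE(x,y)=\emptyset\},\\
\bar v(y)&=\max\{x:\NW(x,y)=\emptyset\}.
\end{align*}
Starting from $x_0=a$, put
\[ y_{t+1}=u(x_t),\ \ x_{t+1}=v(y_{t+1})\ \ (t\ge0),\qquad
   y_t=\bar u(x_t),\ \ x_{t-1}=\bar v(y_t)\ \ (t\le0). \]
For all $t\in\mathbb Z$, the sets $\NW(x_t,y_{t+1})$ and $\SE(x_t,y_t)$ are empty. Since $|\NW(x,y)|-|\SE(x,y)|=x-y$, we have $y_t\le x_t\le y_{t+1}$. In each direction, the two sequences therefore become constant with a common value. This splits $\sigma$ as $\sigma^-\oplus\sigma^0\oplus\sigma^+$, where some summands may be empty, and $\sigma^0$ is the union of the cells
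\[ A_t=\sigma\cap\big((x_{t-1},x_t]\times(y_t,y_{t+1}]\big),\qquad
   B_t=\sigma\cap\big((x_{t-1},x_t]\times(y_{t-1},y_t]\big). \]

If $A_t$ is nonempty, some point of $\sigma$ lies southeast of all of it. For $t\ge1$ take the point in column $x_t$, and for $t\le0$ the point in row $y_t+1$. If $B_t$ is nonempty, some point lies northwest of all of it. For $t\ge1$ take the point in row $y_t$, and for $t\le0$ the point in column $x_{t-1}+1$. Hence
\begin{equation}\label{eq.cells}
A_t\text{ avoids }1\ominus\gamma\qquad\text{and}\qquad B_t\text{ avoids }\gamma\ominus1 .
\end{equation}
Do the same for $\sigma'$, starting from $x'_0=a'$, and mark the resulting objects with primes.

\smallskip\emph{Step 2: interleaving.}
Order the columns of $\sigma$ and $\sigma'$ as follows. First come the columns of $\sigma^-$ and then those of $\sigma'^-$. Next, for each $t$ in increasing order, comes \emph{column strip} $t$. It consists of the columns $(x_{t-1},x_t]$ of $\sigma$, followed by the columns $(x'_{t-1},x'_t]$ of $\sigma'$. Last come the columns of $\sigma^+$ and then those of $\sigma'^+$. Order the rows in the same way, using the $y_t$ and $y'_t$ to form \emph{row strips}. This defines
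\[\pi=\sigma^-\oplus\sigma'^-\oplus\pi^0\oplus\sigma^+\oplus\sigma'^+,\]
where $\pi^0$ is a staircase with cells $A_t\oplus A'_t$ and $B_t\oplus B'_t$.

Suppose that $\pi$ contains $\tau$. The occurrence lies in $\pi^0$. Let $p$ be its first point, $q$ its last point, and $\Gamma$ the copy of $\gamma$ between them. Since $p$ is northwest of $q$, these two points share a column strip or a row strip. If they came from the same one of $\sigma$ and $\sigma'$, then so would all points between them in that strip. That is impossible, so two cases remain.
\begin{itemize}
\item They share a column strip, with $p\in A_t$ and $q\in B'_t$. The points of $\Gamma$ are below $p$ and above $q$, so $\Gamma\subset A_t\cup B'_t$.
\item They share a row strip, with $p\in A'_t$ and $q\in B_{t+1}$. The points of $\Gamma$ are right of $p$ and left of $q$, so $\Gamma\subset A'_t\cup B_{t+1}$.
\end{itemize}
In each case the cell of $p$ lies entirely northwest of the cell of $q$. Since $\gamma$ is skew indecomposable, $\Gamma$ lies in just one of these cells. This contradicts (\ref{eq.cells}). So $\pi$ avoids $\tau$.

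\smallskip\emph{Step 3: recovering $\sigma$ and $\sigma'$.}
Call $(x,x')$ a \emph{column cut} if the first $x+x'$ columns of $\pi$ are the first $x$ columns of $\sigma$ and the first $x'$ columns of $\sigma'$. Define row cuts likewise. For every $t$, the pairs $(x_t,x'_t)$ and $(x_t,x'_{t-1})$ are column cuts, and $(y_t,y'_t)$ and $(y_t,y'_{t-1})$ are row cuts.

If $(x,x')$ is a column cut and $(u(x),u'(x'))$ is a row cut, then
\[ u_\pi(x+x')=u(x)+u'(x'). \]
Indeed, the points left of the column cut lie below the row cut, and one of them occupies the highest row there, unless $x=x'=0$. By symmetry the corresponding statements hold for $v$, $\bar u$ and $\bar v$. In particular $u_\pi(a+a')=b+b'$.

Put $X_t=x_t+x'_t$ and $X^*_t=x_t+x'_{t-1}$. By these identities, $v_\pi\circ u_\pi$ sends $X_t$ to $X_{t+1}$ for $t\ge0$, and $X_t^*$ to $X^*_{t+1}$ for $t\ge1$. Similarly $\bar v_\pi\circ\bar u_\pi$ sends $X_t$ to $X_{t-1}$ and $X^*_t$ to $X^*_{t-1}$ for $t\le0$.

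Since $x_0=a$ and $x'_0=a'$ are known, the permutation $\pi$ and the two numbers $X^*_0,X^*_1$ determine all $x_t$ and $x'_t$. These tell us which columns of $\pi$ came from $\sigma$. So each $\pi$ arises from at most $(n+n'+1)^2$ pairs.
\end{proof}

For $p\in\Delta$, let $\psi(p)$ be the supremum of $\limsup_j n_j^{-1}\log M(n_j,a_j,b_j)$ over all sequences with $n_j\to\infty$ and $(a_j,b_j)/n_j\to p$. Clearly $\psi\le\log L(\tau)$. Since $M(n,a,a)=|S_a(\tau)|\,|S_{n-a}(\tau)|$, we have
\begin{equation}\label{eq.diag}
\psi(x,x)=\log L(\tau)\qquad(0\le x\le1).
\end{equation}

\begin{lemma}\label{lem.limit}
Let $p_1,p_2\in\Delta$, and let $\lambda_1,\lambda_2>0$ have sum $1$. Suppose that $p=\lambda_1p_1+\lambda_2p_2$ lies in $\Delta^\circ$ and that $(a_n,b_n)/n\to p$. Then
\[ \liminf_{n\to\infty}\frac1n\log M(n,a_n,b_n)\ \ge\ \lambda_1\psi(p_1)+\lambda_2\psi(p_2). \]
\end{lemma}

\begin{proof}
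We need two preliminary bounds. The first is
\begin{equation}\label{eq.one}
M(n,a,b)\ge1\qquad(1\le a\le b\le n).
\end{equation}
To see this, write $\tau=1\ominus\beta$. Since $\beta$ has length at least $2$, some monotone $\mu$ of length $b-1$ avoids it. Then $(1\ominus\mu)\oplus12\cdots(n-b)$ is counted by $M(n,a,b)$.

For the second, let $F(n,a,b)=M(n,a,b)/(7n)^2$. If $n'\le n\le2n'$, then
\[(n+n')(n+n'+1)\le\tfrac32(n+n')^2\le7nn'.\]
So Lemma \ref{lem.super} gives $F(w+w')\ge F(w)F(w')$ for triples $w,w'$ with these sizes. Splitting $N$ as $\lceil N/2\rceil+\lfloor N/2\rfloor$ and using induction, we get
\begin{equation}\label{eq.power}
M(Nw)\ge F(Nw)\ge F(w)^N\qquad(N\ge1).
\end{equation}

We may assume that both $\psi(p_i)$ are finite. Fix $\eta\in(0,1)$. For $i=1,2$, choose a triple $w_i=m_i(1,q_i)$ with $m_i^{-1}\log F(w_i)\ge\psi(p_i)-\eta$. We can take $q_i$ so close to $p_i$ that
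\[ q:=\eta^{-1}\big(p-(1-\eta)(\lambda_1q_1+\lambda_2q_2)\big)\in\Delta^\circ. \]
Let $N_i=\lfloor(1-\eta)\lambda_in/m_i\rfloor$ and $w=(n,a_n,b_n)-N_1w_1-N_2w_2$. Then $w/n\to\eta(1,q)$, so (\ref{eq.one}) gives $M(w)\ge1$ for large $n$. By Lemma \ref{lem.super} and (\ref{eq.power}),
\[ M(n,a_n,b_n)\ \ge\ (n+1)^{-4}F(w_1)^{N_1}F(w_2)^{N_2}. \]
The lower limit in the lemma is therefore at least $(1-\eta)\sum_i\lambda_i(\psi(p_i)-\eta)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rare}]
(a) Taking $p_1=p_2$ in Lemma \ref{lem.limit} shows that $n^{-1}\log M(n,a_n,b_n)\to\psi(p)$ whenever $(a_n,b_n)/n\to p\in\Delta^\circ$. The lemma then shows that $\psi$ is concave on $\Delta^\circ$, where it is finite by (\ref{eq.one}). Put $\Lambda=\log L(\tau)-\psi$.

For $2\le I\le J\le n$ we claim that
\begin{equation}\label{eq.sandwich}
M(n-1,I-1,J-1)\ \le\ |S_n(\tau;\sigma_I=J)|\ \le\ n\max_{J\le b\le n}M(n,I,b).
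\end{equation}
The upper bound holds because $\sigma_I=J$ implies $u_\sigma(I)\ge J$. For the lower bound, add the point $(I-\frac12,J-\frac12)$ to a permutation counted on the left. The new point is a left-to-right maximum, so it could only be the first point of an occurrence of $\tau$. The old point of height $J-1$ could then replace it. Thus no occurrence is created.

Let $(I_n,J_n)/n\to(x,y)\in\Delta^\circ$. The left side of (\ref{eq.sandwich}) has exponential rate $\psi(x,y)$. By compactness, the upper exponential rate of the right side is at most $\psi(x,y')$ for some $y'\in[y,1]$. If $y'>y$, write $(x,y)=\lambda(x,y')+(1-\lambda)(x,x)$ with $0<\lambda<1$. Then Lemma \ref{lem.limit} and (\ref{eq.diag}) give
\[\psi(x,y)\ \ge\ \lambda\psi(x,y')+(1-\lambda)\log L(\tau)\ \ge\ \psi(x,y').\]
So the middle term of (\ref{eq.sandwich}) has exponential rate $\psi(x,y)$, which proves (a).

(b) By (a), a point of $\Delta^\circ$ is good exactly when $\psi=\log L(\tau)$ there. Let $p_1$ and $p_2$ lie on the graph of $r^\uparrow$. By Theorem \ref{thm.MY}, each is either on the diagonal or a good point of $\Delta^\circ$. Hence $\psi(p_1)=\psi(p_2)=\log L(\tau)$.

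A point $(x,y)$ strictly between $p_1$ and $p_2$ is either on the diagonal or in $\Delta^\circ$. In the second case it is good, by Lemma \ref{lem.limit}. In both cases $y\le r^\uparrow(x)$. So $r^\uparrow$ is concave.
\end{proof}

\begin{remark}
Let $\tau=1\ominus\beta$, where $\beta$ has length at least $3$ and begins with its maximum. After complementation, Theorem 1.8 of \cite{MP} gives an explicit rate, which is positive on $\Delta^\circ$. Its hypothesis is that, for each $\epsilon>0$, the $\beta$-avoiding permutations with no point $\epsilon n$ or more above the diagonal have growth rate $L(\beta)$. This always holds for such $\beta$, as one sees from direct sums of members of $S_m(\beta)$ with $m$ large. So $r^\uparrow$ is the identity for these patterns.

If $\tau=1\ominus\beta\in S_k$, with $k\ge3$, is covered neither by this remark nor by Theorem \ref{thm.rare}, then $\beta$ is a skew sum of two permutations of length at least $2$. There are at most $\sum_{j=2}^{k-3}j!\,(k-1-j)!=O((k-3)!)$ such $\beta$, and none when $k\le4$. This justifies the proportion stated in Section \ref{int.rare}.
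\end{remark}

\end{document}
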